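\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=408pt,textheight=658pt]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Mnn}{\mathbb{M}^{n\times n}_{sym}}
\newcommand{\Ln}{\mathcal{L}^n}
\newcommand{\hn}{\mathcal{H}^{n-1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sym}{sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the density theorem in $GSBD^p$}
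\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Chambolle and Crismale: every $u\in GSBD^p(\Omega)$ is a limit of bounded functions with bounded gradient outside a closed, piecewise $C^1$ jump set, with convergence of the strains, of the jump sets and of the traces. No integrability of $u$ is assumed. We interpolate $u$ at random nodes and extrapolate linearly towards the crack from each side. An algebraic identity expresses the resulting strain through the elongations of the segments joining the nodes. The proof needs no Korn-type inequality, no extension by reflection and no compactness theorem, and it also covers $p=1$.
\end{abstract}

\maketitle

{\small
\noindent\textbf{Keywords:} generalised special functions of bounded deformation, density, brittle fracture, interpolation.

\smallskip
\noindent\textbf{MSC 2020:} 49Q20, 74R10, 26A45, 49J45.}

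\tableofcontents

\section{Introduction}

In the variational theory of brittle fracture \cite{Griffith,FraMar}, a displacement $u$ of an elastic body $\Omega\subset\Rn$ has the energy
\begin{equation}\tag{G}\label{G}
\int_\Omega W(e(u))\dd x+\hn(J_u)\,,
\end{equation}
where $e(u)$ is the linearised strain, the jump set $J_u$ is the crack, and $W$ has growth of order $p$. The natural domain of \eqref{G} is Dal Maso's space $GSBD^p(\Omega)$ \cite{DM13}. Its elements need not be integrable, and they cannot be truncated in the usual way, because the strain of a truncation involves the full gradient. Upper bounds in $\Gamma$-convergence are therefore proven first for regular displacements, and then extended by density.

Density theorems of this kind were obtained by Chambolle in $SBD^2\cap L^2$ \cite{Cha04,Cha05}, by Iurlano in $GSBD^2\cap L^2$ \cite{Iur14}, and by Conti, Focardi and Iurlano in $GSBD^p\cap L^p$ \cite{CFI19}. These proofs use the integrability of $u$ to glue local approximations. Friedrich \cite{Fri18} removed this assumption for $n=p=2$, by means of a piecewise Korn inequality. The general case is due to Chambolle and Crismale \cite{CC19}. Their proof combines the Korn--Poincar\'e inequality of \cite{CCF16}, Nitsche's reflection \cite{Nie81} in a family of cubes covering the crack, a trace inequality, and the compactness theorem of \cite{DM13}. The construction was refined for $SBD$ functions in \cite{Cri19}. Later, Cagnetti, Chambolle and Scardia \cite{CCS22} deduced an approximation by piecewise Sobolev functions from their Korn inequality for functions with a small jump set.

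We give a direct proof of \cite[Theorem~1.1]{CC19}, in the following form.

\begin{theorem}\label{teo:main}
Let $\Omega\subset\Rn$ be a bounded open set whose boundary is countably $(\hn,n{-}1)$-rectifiable and has finite $\hn$ measure. Let $1\le p<\infty$ and $u\in GSBD^p(\Omega)$. There are functions $u_k\in SBV^p(\Omega;\Rn)\cap L^\infty(\Omega;\Rn)$ and Borel sets $E_k\subset\Omega$ with the following properties. The set $J_{u_k}$ is closed in $\Omega$ and contained in finitely many compact connected $C^1$ hypersurfaces (possibly with boundary), $u_k\in W^{1,\infty}(\Omega\sm J_{u_k};\Rn)$, and
\begin{subequations}
\begin{gather}
\Ln(E_k)+\int_{\Omega\sm E_k}|u_k-u|^p\dd x\to0\,,\label{1main}\\
e(u_k)\to e(u)\quad\text{in }L^p(\Omega;\Mnn)\,,\label{2main}\\
\hn(J_{u_k}\triangle J_u)\to0\,,\label{3main}\\
\int_{J_{u_k}\cup J_u}1\wedge|u_k^\pm-u^\pm|\dd\hn+\int_{\partial\Omega}1\wedge|\tr(u_k-u)|\dd\hn\to0\,.\label{4main}
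\end{gather}
Moreover, let $\psi\colon[0,\infty)\to[0,\infty)$ be any continuous nondecreasing function such that $\psi(0)=0$, $\psi(2s)\le C_\psi\psi(s)$ for all $s$, and $\psi(|u|)\in L^1(\Omega)$. Then
\begin{equation}\label{5main}
\int_\Omega\psi(|u_k-u|)\dd x\to0\,.
\end{equation}
\end{subequations}
\end{theorem}

In \cite{CC19} one has $p>1$, and $\psi$ satisfies stronger assumptions. The truncations $\tau$ used there in \eqref{4main}, which tacitly vanish at $0$, satisfy $0\le\tau(s)\le1\wedge s$ for $s\ge0$. Our sequence does not depend on $\psi$.

\begin{remark}
The hypothesis on $\Omega$ is worded in \cite{CC19} as finite perimeter together with rectifiability of $\partial\Omega$. This has to be understood as $\hn(\partial\Omega)<\infty$, which is what the proof in \cite{CC19} uses. Finite perimeter in the sense of De Giorgi would not be enough. For instance, let $\Omega$ be the union of the strips $(0,1)\times(\frac1{j+1},\frac1j)$, $j\ge1$, and let $u=(j,0)$ on the $j$-th strip. Then $\Omega$ agrees a.e.\ with a square, $\partial\Omega$ is countably rectifiable, $e(u)=0$ and $J_u=\emptyset$. For every bounded $v$, however, $|v-u|$ tends to infinity at the side $(0,1)\times\{0\}$, which lies in the reduced boundary. So \eqref{4main} cannot hold.
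\end{remark}

Let us describe the construction. Let $I$ interpolate $u$ at nodes with spacing of order $h$, by a scheme that is exact on affine maps. Let $b$ be a bounded vector field, independent of $h$, pointing away from the main part $K$ of the crack on both of its sides. We set
\[
w(x):=2I\big(x+hb(x)\big)-I\big(x+2hb(x)\big)\,.
\]
Whatever $b$ is, this formula is still exact on affine maps, and $w(x)$ depends only on the nodes in a small convex set that misses $K$. An identity (Lemma~\ref{le:identity}) expresses $e(w)(x)$ through the elongations of the segments joining these nodes. If no such segment meets the crack, each elongation is an average of $e(u)$, and the convergence of the strains reduces to the continuity of translations in $L^p$. If the nodes are random, few segments meet the rest of the crack, and a neighbourhood of them can be cut out at a small cost. The convergence of the values and of the traces comes directly from the definition of approximate limit.

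Several ingredients have precedents. The idea of choosing a grid by averaging, and of discarding the cells in which a segment between nodes meets the crack, is due to Chambolle \cite{Cha04} and is used in \cite{Iur14,CFI19}. The closest earlier construction is that of \cite{CC25}, where multilinear interpolation is applied to merely measurable displacements and gives energy bounds up to a multiplicative constant. Nodes are chosen individually, so that segments avoid the crack, in \cite{CCF16,CFI17}, and in \cite{Cri19} the function is extended across the crack in a layer as thin as the mesh. For barycentric coordinates on a simplex, Lemma~\ref{le:identity} is the duality behind Regge finite elements \cite{Chr11}. The two-point extrapolation is related to Hestenes' reflection \cite{Hes41}, and subtracting an affine map in the strain estimate is the usual Bramble--Hilbert device. The new point is to extrapolate the interpolant, rather than reflect $u$, and to apply the identity to the resulting coefficients. This treats the bulk, the crack and the boundary in one step.

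Section~\ref{Sec2} contains the notation, the basic facts that we quote, and three elementary lemmas. In Section~\ref{Sec3} we construct and estimate $w$. In Section~\ref{Sec4} we cut out the bad region and prove Theorem~\ref{teo:main}.

\section{Notation and preliminaries}\label{Sec2}

We write $B_\varrho(x)$ for an open ball, $[x,y]$ for a closed segment, $s\wedge t$ for $\min\{s,t\}$, and $\sym M$ for $(M+M^T)/2$. The letter $C$ denotes constants depending only on $n$ and $p$. We assume $n\ge2$. (For $n=1$ the set $\Sigma$ below is finite, and the proof applies with $K=\Gamma=\Sigma$ and $B=D=T=\emptyset$.)

Given a measurable $v$, a point $x$ and $\nu\in\Sn$, the \emph{one-sided approximate limits} $v^\pm(x)\in\Rn$, when they exist, are defined by
\[
\lim_{\varrho\to0}\varrho^{-n}\int_{B_\varrho(x)\cap\{\pm(z-x)\cdot\nu>0\}}1\wedge|v(z)-v^\pm(x)|\dd z=0\,.
\]
The \emph{jump set} $J_v$ is the Borel set of points where they exist and differ for some $\nu$. On a rectifiable set, $\nu$ is always taken to be the normal. For $SBV$ functions and rectifiable sets we refer to \cite{AFP}.

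\medskip
\noindent\textbf{$GSBD$ functions.}
For $\xi\in\Sn$, $y\in\xi^\perp$ and $E\subset\Rn$, let $E^\xi_y:=\{t\colon y+t\xi\in E\}$ and $\widehat v^\xi_y(t):=v(y+t\xi)\cdot\xi$. By the area formula, every countably rectifiable Borel set $Z$ satisfies
\begin{equation}\label{area}
\int_{\xi^\perp}\#Z^\xi_y\dd\hn(y)\le\hn(Z)\,.
\end{equation}
Let $U$ be bounded and open. A measurable $v\colon U\to\Rn$ is in $GSBD(U)$ if there is a finite Radon measure $\mu$ on $U$ such that, for every $\xi\in\Sn$, almost every slice $\widehat v^\xi_y$ is in $SBV_{\rm loc}(U^\xi_y)$ and
\[
\int_{\xi^\perp}\Big(|\mathrm D\widehat v^\xi_y|(E^\xi_y\sm J^1)+\#(E^\xi_y\cap J^1)\Big)\dd\hn(y)\le\mu(E)\quad\text{for all Borel }E\subset U\,.
\]
Here $J^1$ is the set where the slice jumps by at least $1$. We use only the following facts about this vector space.

\begin{theorem}[{\cite[Theorems 5.2, 6.2, 8.1, 9.1]{DM13}}]\label{teo:DM}
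Let $v\in GSBD(U)$.
\begin{itemize}
\item[(i)] The set $J_v$ is countably $(\hn,n{-}1)$-rectifiable.
\item[(ii)] There is $e(v)\in L^1(U;\Mnn)$ such that, for every $\xi\in\Sn$ and a.e.\ $y\in\xi^\perp$, the slice $\widehat v^\xi_y$ jumps only on $(J_v)^\xi_y$ and has approximate derivative $e(v)(y+t\xi)\xi\cdot\xi$.
\item[(iii)] The limits $v^\pm$ exist $\hn$-a.e.\ on every $C^1$ hypersurface in $U$.
\end{itemize}
\end{theorem}

The space $GSBD^p(U)$ is defined by the further conditions $e(v)\in L^p$ and $\hn(J_v)<\infty$. From now on $\Omega$, $p$ and $u$ are as in Theorem~\ref{teo:main}. We fix Borel representatives of $u$ and $e(u)$, extend them by $0$ outside $\Omega$, and set
\[
\Sigma:=J_u\cup\partial\Omega\,.
\]
This is a bounded, countably rectifiable Borel set of finite $\hn$ measure.

\begin{lemma}\label{le:slices}
The following properties hold.
\begin{itemize}
\item[(i)] For a.e.\ $(z,z')\in\Rn\times\Rn$ such that $[z,z']\cap\Sigma=\emptyset$,
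\begin{equation}\label{ftc}
\big(u(z')-u(z)\big)\cdot(z'-z)=\int_0^1e(u)\big(z+s(z'-z)\big)(z'-z)\cdot(z'-z)\dd s\,.
\end{equation}
\item[(ii)] $\Ln(\{z\colon[z,z+\zeta]\cap Z\ne\emptyset\})\le|\zeta|\,\hn(Z)$ for all $\zeta\in\Rn$ and all Borel $Z\subset\Sigma$.
\item[(iii)] The limits $u^\pm$ exist $\hn$-a.e.\ on every $C^1$ hypersurface in $\Rn$.
\end{itemize}
\end{lemma}

\begin{proof}
The sets of segments meeting a given Borel set are projections of Borel sets, hence measurable. Fix $\xi\in\Sn$. By \eqref{area}, $\Sigma^\xi_y$ is finite for a.e.\ $y$. Each component of $\R\sm\Sigma^\xi_y$ is contained in $\Omega^\xi_y$ or disjoint from it. By Theorem~\ref{teo:DM}(ii), on each component the slice agrees a.e.\ with an absolutely continuous function with the integrable derivative $e(u)(y+t\xi)\xi\cdot\xi$. Fubini's theorem then gives (i). It also follows that $u\in GSBD(U)$ for every ball $U\supset\ol\Omega$, with $\mu(E)=\int_E|e(u)|\dd x+\hn(E\cap\Sigma)$, so Theorem~\ref{teo:DM}(iii) gives (iii). Finally, if $\zeta$ is parallel to $\xi$, the set in (ii) meets the line $y+\R\xi$ in a set of length at most $|\zeta|\,\#Z^\xi_y$. Thus (ii) follows from \eqref{area}.
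\end{proof}

By (iii), the null extension of any $v\in GSBD^p(\Omega)$ has one-sided limits $\hn$-a.e.\ on $\partial\Omega$. We denote by $|\tr v|$ the larger of their moduli. On the reduced boundary this is the modulus of the inner trace, and on a slit it accounts for both sides.

\medskip
\noindent\textbf{Interpolation.}
The next identity takes the place of Korn-type inequalities. Its hypotheses hold for $G_z=\nabla c_z$ whenever $\sum c_z(x)=1$ and $\sum c_z(x)z=x$.

\begin{lemma}\label{le:identity}
Let $z$ range over a finite subset of $\Rn$, and let $G_z\in\Rn$ satisfy $\sum_zG_z=0$ and $\sum_zz\otimes G_z=\mathrm{Id}$. Then, for all vectors $U_z\in\Rn$,
\[
\sym\sum_zU_z\otimes G_z=-\frac12\sum_{z,z'}\big((U_z-U_{z'})\cdot(z-z')\big)\,G_z\otimes G_{z'}\,.
\]
\end{lemma}

\begin{proof}
Expand the scalar product. The terms $U_z\cdot z$ and $U_{z'}\cdot z'$ contribute nothing, because $\sum G_z=0$. Since $\sum_z(U\cdot z)G_z=U$ for every vector $U$, the other two terms contribute $\frac12\sum_zG_z\otimes U_z$ and $\frac12\sum_{z'}U_{z'}\otimes G_{z'}$.
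\end{proof}

We now choose the nodes. The symbol $\E$ denotes expectation.

\begin{lemma}\label{le:nodes}
For every $h>0$ there are a random set of nodes $\Lambda\subset\Rn$ and functions $\lambda_z\colon\Rn\to[0,1]$, $z\in\Lambda$, with the following properties.
\begin{itemize}
\item[(i)] Every ball of radius $5h$ contains at most $C$ nodes, and for every $s>0$
\[
h^n\,\#\{z\in\Lambda\colon|u(z)|>s\}\le C\,\Ln(\{|u|>s\})\,.
\]
\item[(ii)] Each $\lambda_z$ is $C/h$-Lipschitz with compact support in $B_h(z)$. Moreover $\sum_z\lambda_z(x)=1$ and $\sum_z\lambda_z(x)z=x$ for all $x$.
\item[(iii)] For all measurable $F_1,F_2\ge0$,
\[
\E\sum_{z\in\Lambda}F_1(z)\le\frac{C}{h^n}\int F_1\dd z\,,\qquad
\E\sum_{z\ne z'\in\Lambda}F_2(z,z')\le\frac{C}{h^{2n}}\iint F_2\dd z\dd z'\,.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ell:=h/(2\sqrt n)$ and $\varrho:=h/(8n)$. The balls $B_\varrho(m)$, $m\in\ell\Z^n$, are pairwise disjoint. Let $a_m$ be a median of $|u|$ in $B_\varrho(m)$, so that each of the sets $\{|u|\le a_m\}$ and $\{|u|\ge a_m\}$ fills at least half of this ball. Choose the points $z_m$ independently and uniformly in $B_\varrho(m)\cap\{|u|\le a_m\}$, and let $\Lambda$ be the set of these points. The law of $z_m$ has density at most $Ch^{-n}\chi_{B_\varrho(m)}$, which gives (iii). If $|u(z_m)|>s$, then $|u|>s$ on at least half of $B_\varrho(m)$, which gives (i).

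The hat functions $\varphi_m(x):=\prod_i(1-|x_i-m_i|/\ell)^+$ satisfy $\sum\varphi_m(x)=1$ and $\sum\varphi_m(x)m=x$. Set
\[
\Phi(x):=\sum_m\varphi_m(x)z_m=x+\sum_m\varphi_m(x)(z_m-m)\,.
\]
The last sum is bounded by $\varrho$ and its partial derivatives by $2\varrho/\ell=1/(2\sqrt n)$, so it is $\frac12$-Lipschitz. Hence $\Phi$ is a bijection of $\Rn$ with a $2$-Lipschitz inverse. The functions $\lambda_{z_m}:=\varphi_m\circ\Phi^{-1}$ satisfy (ii), since $\sum\lambda_{z_m}(x)z_m=\Phi(\Phi^{-1}(x))=x$ and $\sqrt n\,\ell+2\varrho<h$.
\end{proof}

\section{A first approximation result}\label{Sec3}

In this section we approximate $u$ by a function that jumps only on finitely many $C^1$ graphs, and whose strain is close to $e(u)$ outside a set of small perimeter. We fix $\eps\in(0,1)$ and begin by choosing the graphs.

\medskip
\noindent\textbf{Approximation of $\Sigma$.}
Up to an $\hn$-negligible set, $\Sigma$ is covered by countably many graphs
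\[
\{t_j=0\}\,,\qquad t_j(x):=x\cdot\nu_j-g_j(\pi_jx)\,,
\]
where $\nu_j\in\Sn$, $\pi_j$ is the orthogonal projection onto $\nu_j^\perp$, and $g_j\in C^1(\nu_j^\perp)$ has $|\nabla g_j|\le1$. Note that $t_j$ is $\sqrt2$-Lipschitz and $t_j(x+s\nu_j)=t_j(x)+s$.

By inner regularity there are finitely many pairwise disjoint compact sets $K_j\subset\Sigma\cap\{t_j=0\}$ whose union $K$ satisfies $\hn(\Sigma\sm K)<\eps$. Let $A_j\subset\nu_j^\perp$ be a bounded smooth open neighbourhood of $\pi_j(K_j)$, and let $\Gamma_j$ be the graph of $g_j$ over $\ol{A_j}$. We call the graph over $\partial A_j$ the \emph{rim} of $\Gamma_j$. If the neighbourhoods are small enough, the $\Gamma_j$ are pairwise disjoint and their union $\Gamma$ satisfies
\begin{equation}\label{KGamma}
\hn(\Sigma\sm K)+\hn(\Gamma\sm K)<2\eps\,.
\end{equation}
Finally, let $\eta_j(x):=\alpha_j(\pi_jx)\,\beta(t_j(x))$, where $\alpha_j$ and $\beta$ are Lipschitz functions with values in $[0,1]$. We require that $\{\alpha_j>0\}=A_j$, that $\alpha_j=1$ near $\pi_j(K_j)$, and that $\beta=1$ near $0$. We take the support of $\beta$ so small that the $\eta_j$ have pairwise disjoint compact supports.

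\begin{theorem}\label{teo:first}
There are a function $w\colon\Rn\sm\Gamma\to\Rn$, bounded and locally Lipschitz with bounded gradient, and a compact set $B\subset\Rn$ with the following properties. Near each $\Gamma_j$, the restrictions of $w$ to $\{t_j>0\}$ and $\{t_j<0\}$ have Lipschitz extensions, which agree on the rim of $\Gamma_j$. Moreover,
\begin{subequations}
\begin{gather}
\hn\big(\partial B\cup(\Gamma\cap B)\big)+\Ln(B)+\int_B|e(u)|^p\dd x\le C\eps\,,\label{1first}\\
\int_{\Rn\sm B}|e(w)-e(u)|^p\dd x\le C\eps\,,\label{2first}\\
\int_\Omega1\wedge|w-u|\dd x+\int_K1\wedge|w^\pm-u^\pm|\dd\hn\le C\eps\,,\label{3first}\\
\Ln(\{|w|>3s\})\le C\,\Ln(\{|u|>s\})\quad\text{for all }s>0\,.\label{4first}
\end{gather}
\end{subequations}
\end{theorem}

\begin{proof}
The vector field
\[
b:=2\sum_j\eta_j\sign(t_j)\,\nu_j
\]
satisfies $|b|\le2$, and it is locally Lipschitz in $\Rn\sm\Gamma$ with bounded gradient. Let $h>0$ be so small that $h|\nabla b|\le1$, that $\eta_j=1$ within distance $5h$ of $K_j$, and that the $\Gamma_j$ are more than $10h$ apart.

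\medskip
\noindent\textbf{The approximating function.}
Let $\Lambda$ and $\lambda_z$ be given by Lemma~\ref{le:nodes}. Only finitely many nodes lie in $\Omega$, so $I:=\sum_z\lambda_zu(z)$ is bounded and Lipschitz. For $x\notin\Gamma$ we define
\begin{gather*}
w(x):=2I\big(x+hb(x)\big)-I\big(x+2hb(x)\big)=\sum_{z\in\Lambda}c_z(x)u(z)\,,\\
c_z(x):=2\lambda_z\big(x+hb(x)\big)-\lambda_z\big(x+2hb(x)\big)\,.
\end{gather*}
Near $\Gamma_j$ we have $b=\pm2\eta_j\nu_j$ on $\{\pm t_j>0\}$, and $\eta_j$ vanishes on the rim. So $w$ has the stated regularity. By Lemma~\ref{le:nodes}(ii),
\begin{equation}\label{coeff}
\sum_zc_z(x)=1\,,\qquad\sum_zc_z(x)z=x\,,\qquad\sum_z|c_z|\le3\,,\qquad|\nabla c_z|\le\frac Ch\,.
\end{equation}
Moreover, $c_z$ vanishes near $x$ unless $z$ belongs to the convex set
\[
P(x):=\big[x+hb(x),x+2hb(x)\big]+B_h(0)\subset B_{5h}(x)\,.
\]
If $x\notin\Gamma$ is within distance $5h$ of $K_j$, then $\eta_j(x)=1$ and $t_j(x)\ne0$. In this case $b(x)=\pm2\nu_j$, with the sign of $t_j(x)$, and $\pm t_j\ge2h-\sqrt2\,h>0$ on $P(x)$. It follows that
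\begin{equation}\label{avoid}
P(x)\cap K=\emptyset\quad\text{for every }x\notin\Gamma\,.
\end{equation}

\medskip
\noindent\textbf{Bad pairs of nodes.}
We call an ordered pair $(z,z')$ of distinct nodes \emph{bad} if $|z-z'|<10h$ and $[z,z']$ meets $\Sigma\sm K$. Let $N$ be the number of bad pairs, and let $B$ be the union of the closed balls $\ol{B_{5h}(z)}$ over these pairs. By Lemma~\ref{le:nodes}(iii) and Lemma~\ref{le:slices}(ii),
\begin{equation}\label{EN}
\E N\le\frac{C}{h^{2n}}\int_{B_{10h}(0)}|\zeta|\,\hn(\Sigma\sm K)\dd\zeta\le C\eps\,h^{1-n}\,.
\end{equation}
By Lemma~\ref{le:nodes}(iii) again, almost surely \eqref{ftc} holds for all pairs of distinct nodes with $[z,z']\cap\Sigma=\emptyset$. We consider only such realisations.

\medskip
\noindent\textbf{Estimate for the strain.}
Let $x\notin B\cup\Gamma$ be a point where all the $c_z$ are differentiable. A segment joining two nodes in $P(x)$ misses $K$, by \eqref{avoid} and convexity. It also misses $\Sigma\sm K$, because $x\notin B$. So \eqref{ftc} holds for all such segments.

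Set $M:=e(u)(x)$, $U_z:=u(z)-Mz$ and $G_z:=\nabla c_z(x)$, for $z\in\Lambda\cap P(x)$. Differentiating the first two equalities in \eqref{coeff}, we see that Lemma~\ref{le:identity} applies and that $e(w)(x)-M=\sym\sum_zU_z\otimes G_z$. By \eqref{ftc},
\[
\big|(U_z-U_{z'})\cdot(z-z')\big|\le100h^2\int_0^1\big|e(u)(z+s(z'-z))-M\big|\dd s\,.
\]
There are at most $C$ nodes in $P(x)$, and $|G_z|\le C/h$. Hence Lemma~\ref{le:identity} and Jensen's inequality give $|e(w)(x)-e(u)(x)|^p\le C\,Y(x)$, where
\[
Y(x):=\sum_{z\ne z'\in\Lambda\cap B_{5h}(x)}\int_0^1\big|e(u)(z+s(z'-z))-e(u)(x)\big|^p\dd s\,.
\]
We take the expectation by Lemma~\ref{le:nodes}(iii), use $z-x$ and $z'-x$ as variables, and integrate first in $x$. This yields
\begin{equation}\label{EY}
\E\int_{\Rn}Y\dd x\le C\sup_{|\zeta|\le5h}\|e(u)(\cdot+\zeta)-e(u)\|_{L^p(\Rn)}^p\to0\quad\text{as }h\to0\,.
\end{equation}

\medskip
\noindent\textbf{Estimate for the values and the traces.}
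By \eqref{coeff}, for $x\notin\Gamma$,
\[
1\wedge|w(x)-u(x)|\le3Y_0(x)\,,\qquad Y_0(x):=\sum_{z\in\Lambda\cap B_{5h}(x)}1\wedge|u(z)-u(x)|\,.
\]
For $x\in K_j$ we have $w^\pm(x)=2I(x\pm2h\nu_j)-I(x\pm4h\nu_j)$. As in the proof of \eqref{avoid}, this involves only nodes in $H^\pm_h(x):=B_{5h}(x)\cap\{\pm t_j>0\}$. Thus
\[
1\wedge|w^\pm(x)-u^\pm(x)|\le3Y_\pm(x)\,,\qquad Y_\pm(x):=\sum_{z\in\Lambda\cap H^\pm_h(x)}1\wedge|u(z)-u^\pm(x)|\,.
\]
By Lemma~\ref{le:nodes}(iii),
\[
\E Y_0(x)\le\frac C{h^n}\int_{B_{5h}(x)}1\wedge|u(z)-u(x)|\dd z\,,\qquad
\E Y_\pm(x)\le\frac C{h^n}\int_{H^\pm_h(x)}1\wedge|u(z)-u^\pm(x)|\dd z\,.
\]
Both quantities are bounded by $C$. As $h\to0$, the first tends to $0$ for a.e.\ $x$, by approximate continuity. The second tends to $0$ for $\hn$-a.e.\ $x\in K$, by Lemma~\ref{le:slices}(iii), because $\{\pm t_j>0\}$ differs from the tangent half-space by a set of density $0$ at $x$. By dominated convergence,
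\begin{equation}\label{EY0}
\E\Big(\int_\Omega Y_0\dd x+\int_K(Y_++Y_-)\dd\hn\Big)\to0\quad\text{as }h\to0\,.
\end{equation}

\medskip
\noindent\textbf{Choice of the nodes.}
By \eqref{EN}, \eqref{EY} and \eqref{EY0}, for every small $h$ there is a realisation with
\[
h^{n-1}N+\int_{\Rn}Y\dd x+\int_\Omega Y_0\dd x+\int_K(Y_++Y_-)\dd\hn\le C\eps\,.
\]
This gives \eqref{2first} and \eqref{3first}. Each of the balls forming $B$ meets at most one $\Gamma_j$, so $\hn(\partial B\cup(\Gamma\cap B))\le CNh^{n-1}\le C\eps$. Also $\Ln(B)\le CNh^n\le Ch$, so \eqref{1first} holds for $h$ small. Finally, if $|w(x)|>3s$, then by \eqref{coeff} there is a node $z\in B_{5h}(x)$ with $|u(z)|>s$. Hence \eqref{4first} follows from Lemma~\ref{le:nodes}(i).
\end{proof}

\section{Proof of the main result}\label{Sec4}

It remains to set $w$ equal to $0$ on most of $B$. We also add a small perturbation, whose only purpose is to make the jump set closed exactly, and not just up to a negligible set.

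\begin{proof}[Proof of Theorem~\ref{teo:main}]
Fix $\eps\in(0,1)$. Let $K$, $\Gamma$, $\eta_j$, $w$ and $B$ be as in Section~\ref{Sec3}.

\medskip
\noindent\textbf{Removal of the bad region.}
Let $\delta>0$. By \eqref{1first}, the compact set $\partial B\cup(\Gamma\cap B)$ is covered by finitely many balls $B_{r_i}(x_i)$ with $r_i<\delta$ and $\sum r_i^{n-1}\le C\eps$. Let $f:=\sum f_i$, where $f_i\in C_c^\infty(B_{2r_i}(x_i))$ is nonnegative, equals $1$ on $B_{r_i}(x_i)$, and has $|\nabla f_i|\le2/r_i$. Then $\int|\nabla f|\dd x\le C\eps$. By Sard's theorem and the coarea formula, $f$ has a regular value $\sigma\in(0,1)$ with $\hn(\{f=\sigma\})\le C\eps$. We set
\[
D:=B\cap\{f<\sigma\}\,.
\]
Since $f\ge1$ on $\partial B\cup(\Gamma\cap B)$, the set $D$ is open, $\partial D=B\cap\{f=\sigma\}$ is a smooth compact hypersurface, and $\ol D\cap\Gamma=\emptyset$. Moreover $\Ln(B\sm D)\le C\sum r_i^n\le C\delta$. As $\nabla w$ is bounded, we can fix $\delta$ so that
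\begin{equation}\label{D}
\hn(\partial D)+\int_{B\sm D}|e(w)|^p\dd x\le C\eps\,.
\end{equation}

\medskip
\noindent\textbf{The approximating functions.}
The jump of $w$ vanishes on the rims, so we lay a thin tube along each of them. For $r>0$ let
\[
T_j:=\big\{x\colon\dist(\pi_jx,\partial A_j)^2+(t_j(x)-r)^2<r^2\big\}\,,\qquad T:=\bigcup_jT_j\,.
\]
In the $C^1$ coordinates $(\pi_j,t_j)$, the set $T_j$ is the $r$-neighbourhood of the smooth compact $(n{-}2)$-dimensional manifold $\partial A_j\times\{r\}$. Hence, for $r$ small, $\partial T_j$ is a compact $C^1$ hypersurface of area $O(r)$, and $\ol{T_j}$ meets $\Gamma_j$ exactly along the rim, which lies in $\partial T_j$. We fix $r$ so small that $\hn(\partial T)\le\eps$ and that each $\ol{T_j}$ is disjoint from $\ol D$ and from $\ol{T_i}\cup\Gamma_i$ for $i\ne j$.

For a vector $a\in\Rn$ to be chosen, we define
\[
v:=w\,\chi_{\Rn\sm D}+a\,\omega\,,\qquad\omega:=\chi_D+\chi_T+\sum_j\eta_j\,\chi_{\{t_j>0\}}\,.
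\]
The function $v$ is bounded. It is locally Lipschitz with bounded gradient outside the compact set
\[
S:=\Gamma\cup\partial D\cup\partial T\,,
\]
which is a finite union of compact connected $C^1$ hypersurfaces. In particular $J_v\subset S$, and $v\in SBV^p(\Omega;\Rn)$ by \cite[Proposition~4.4]{AFP}.

At every point of $S$ the function $v$ has one-sided limits. Their difference is
\[
a-w\ \text{ on }\partial D\,,\qquad a\ \text{ on }\partial T\,,\qquad w^+-w^-+a\,\eta_j\ \text{ on }\Gamma_j\sm\partial T\,.
\]
For the second case, note that $w$ and $\eta_j\chi_{\{t_j>0\}}$ are continuous at all points of $\partial T$, including those of the rims. In the third case $\eta_j>0$. So the difference can vanish only if $a$ lies in $\{0\}$, in $w(\partial D)$, or in the image of some $\Gamma_j\sm\partial T$ under $(w^--w^+)/\eta_j$. Locally Lipschitz images of hypersurfaces are $\Ln$-negligible. Therefore
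\[
J_v=S\quad\text{for a.e.\ }a\in\Rn\,.
\]
We fix such an $a$, so small that $|a\omega|\le1$ and that $a\omega$ contributes at most $\eps$ to each of the integrals estimated below. We let $u_k$ be the restriction to $\Omega$ of the function $v$ obtained for $\eps=1/(k+1)$. Then $J_{u_k}=S\cap\Omega$, and $u_k$ has the required regularity.

\medskip
\noindent\textbf{Proof of \eqref{1main}, \eqref{2main}, \eqref{3main}.}
Since $D\subset B$, \eqref{1first} and \eqref{3first} give $\int_\Omega1\wedge|v-u|\dd x\le C\eps$. Thus $u_k\to u$ in measure, and \eqref{1main} holds with $E_k:=\{x\in\Omega\colon|u_k-u|>k^{-1/2}\}$. By \eqref{1first}, \eqref{2first} and \eqref{D},
\[
\int_\Omega|e(v)-e(u)|^p\dd x\le C\Big(\int_{\Rn\sm B}|e(w)-e(u)|^p\dd x+\int_{B\sm D}|e(w)|^p\dd x+\int_B|e(u)|^p\dd x+\eps\Big)\le C\eps\,,
\]
which proves \eqref{2main}. By \eqref{KGamma}, \eqref{D} and the choice of $r$,
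\begin{equation}\label{rest}
\hn\big((S\cup\Sigma)\sm K\big)\le C\eps\,.
\end{equation}
As $K\subset S\cap\Sigma$ and $\Sigma\cap\Omega=J_u$, this proves \eqref{3main}.

\medskip
\noindent\textbf{Proof of \eqref{4main}.}
On $K$ we have $v^\pm=w^\pm+a\omega^\pm$, because $K\cap\ol D=\emptyset$. Hence \eqref{3first} and \eqref{rest} give
\[
\int_{S\cup\Sigma}1\wedge|v^\pm-u^\pm|\dd\hn\le C\eps\,.
\]
The set $S\cup\Sigma$ contains $J_{u_k}\cup J_u\cup\partial\Omega$, and $|\tr(u_k-u)|\le\max_\pm|v^\pm-u^\pm|$ holds $\hn$-a.e.\ on $\partial\Omega$. This proves \eqref{4main}.

\medskip
\noindent\textbf{Proof of \eqref{5main}.}
We have
\[
\int_\Omega\psi(|u_k-u|)\dd x=\int_0^\infty m_k(s)\dd\psi(s)\,,\qquad m_k(s):=\Ln(\{x\in\Omega\colon|u_k-u|>s\})\,,
\]
and $m_k(s)\to0$ for every $s>0$. Recall that $|v|\le|w|+1$. So if $s\ge5$ and $|v-u|>s$ at some point, then $|w|>3s/5$ or $|u|>s/5$ at that point. By \eqref{4first},
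\[
m_k(s)\le\Ln(\Omega)\,\chi_{(0,5)}(s)+C\,\Ln(\{5|u|>s\})\,.
\]
The integral of the right-hand side with respect to $\mathrm d\psi$ is $\Ln(\Omega)\psi(5)+C\int_\Omega\psi(5|u|)\dd x$, which is finite because $\psi(5s)\le C_\psi^3\psi(s)$. Dominated convergence gives \eqref{5main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP}
{\sc L.~Ambrosio, N.~Fusco, and D.~Pallara}, {\em Functions of bounded variation and free discontinuity problems}, Oxford University Press, New York, 2000.

\bibitem{CCS22}
{\sc F.~Cagnetti, A.~Chambolle, and L.~Scardia}, {\em Korn and Poincar\'e-Korn inequalities for functions with a small jump set}, Math. Ann., 383 (2022), pp.~1179--1216.

\bibitem{Cha04}
{\sc A.~Chambolle}, {\em An approximation result for special functions with bounded deformation}, J. Math. Pures Appl. (9), 83 (2004), pp.~929--954.

\bibitem{Cha05}
{\sc A.~Chambolle}, {\em Addendum to ``An approximation result for special functions with bounded deformation''}, J. Math. Pures Appl. (9), 84 (2005), pp.~137--145.

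\bibitem{CCF16}
{\sc A.~Chambolle, S.~Conti, and G.~Francfort}, {\em Korn-Poincar\'e inequalities for functions with a small jump set}, Indiana Univ. Math. J., 65 (2016), pp.~1373--1399.

\bibitem{CC19}
{\sc A.~Chambolle and V.~Crismale}, {\em A density result in $GSBD^p$ with applications to the approximation of brittle fracture energies}, Arch. Ration. Mech. Anal., 232 (2019), pp.~1329--1378.

\bibitem{CC25}
{\sc A.~Chambolle and V.~Crismale}, {\em A characterization of generalized functions of bounded deformation}, arXiv:2502.10861 (2025).

\bibitem{Chr11}
{\sc S.~H. Christiansen}, {\em On the linearization of Regge calculus}, Numer. Math., 119 (2011), pp.~613--640.

\bibitem{CFI17}
{\sc S.~Conti, M.~Focardi, and F.~Iurlano}, {\em Integral representation for functionals defined on $SBD^p$ in dimension two}, Arch. Ration. Mech. Anal., 223 (2017), pp.~1337--1374.

\bibitem{CFI19}
{\sc S.~Conti, M.~Focardi, and F.~Iurlano}, {\em Approximation of fracture energies with $p$-growth via piecewise affine finite elements}, ESAIM Control Optim. Calc. Var., 25 (2019), Paper No.~34.

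\bibitem{Cri19}
{\sc V.~Crismale}, {\em On the approximation of $SBD$ functions and some applications}, arXiv:1806.03076 (2018).

\bibitem{DM13}
{\sc G.~Dal~Maso}, {\em Generalised functions of bounded deformation}, J. Eur. Math. Soc. (JEMS), 15 (2013), pp.~1943--1997.

\bibitem{FraMar}
{\sc G.~A. Francfort and J.-J. Marigo}, {\em Revisiting brittle fracture as an energy minimization problem}, J. Mech. Phys. Solids, 46 (1998), pp.~1319--1342.

\bibitem{Fri18}
{\sc M.~Friedrich}, {\em A piecewise Korn inequality in SBD and applications to embedding and density results}, SIAM J. Math. Anal., 50 (2018), pp.~3842--3918.

\bibitem{Griffith}
{\sc A.~A. Griffith}, {\em The phenomena of rupture and flow in solids}, Philos. Trans. Roy. Soc. London Ser. A, 221 (1920), pp.~163--198.

\bibitem{Hes41}
{\sc M.~R. Hestenes}, {\em Extension of the range of a differentiable function}, Duke Math. J., 8 (1941), pp.~183--192.

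\bibitem{Iur14}
{\sc F.~Iurlano}, {\em A density result for GSBD and its application to the approximation of brittle fracture energies}, Calc. Var. Partial Differential Equations, 51 (2014), pp.~315--342.

\bibitem{Nie81}
{\sc J.~A. Nitsche}, {\em On Korn's second inequality}, RAIRO Anal. Num\'er., 15 (1981), pp.~237--248.

\end{thebibliography}

\end{document}
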